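\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ep}{\epsilon}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}

\title{The Locus of Curves with a Degenerate Odd Theta Characteristic}
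\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $g\ge3$ we find an explicit Teichm\"uller modular form whose divisor is the locus of odd theta characteristics with a multiple point. Its weight is $g+8$, the smallest possible. For $g=3$ it is Hu's modular form for plane quartics with a hyperflex. We prove that it is the restriction of a Siegel modular form that is a polynomial in the derivatives of the odd theta function if and only if $g\le11$, and that in every genus some power with exponent less than $g$ is such a restriction. We also give a vector-valued Siegel modular form whose factorization records all the multiplicities of an odd theta characteristic with one section, and so detects odd subcanonical points.
\end{abstract}

\maketitle

\section{Introduction}

All curves in this paper are smooth, projective and complex, of genus $g\ge3$. An odd theta characteristic $\eta$ on a curve $C$ is represented by an effective divisor $D$ of degree $g-1$, and $2D$ is cut on the canonical curve by a hyperplane. On a general curve $D$ is unique and consists of distinct points. We call $\eta$ {\em degenerate} if $|\eta|$ contains a non-reduced divisor. For a plane quartic the hyperplanes are the $28$ bitangents, and $\eta$ is degenerate exactly when its bitangent is a hyperflex line.

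The degenerate characteristics form a divisor $\mathcal Z_g$ in the moduli space $\mathcal S_g^-$ of odd spin curves. Farkas and Verra \cite{FV14} computed the class of its closure:
$$
[\overline{\mathcal Z}_g]=(g+8)\lambda-\frac{g+2}{4}\alpha_0-2\beta_0-\sum_{i=1}^{[g/2]}\big(2(g-i)\alpha_i+2i\beta_i\big),
$$
where $\lambda$ is the Hodge class and the $\alpha_i,\beta_i$ are the boundary classes. Basok \cite{Ba15} proved this again using the Bergman tau function, which involves the prime form at the points of $D$. In genus $3$, Hu \cite{Hu17} found an equation for $\mathcal Z_3$ in terms of the period matrix alone, namely a Siegel modular form of weight $11$ built from theta constants. His method starts from the determinantal equation of a quartic in terms of its bitangents. That method, like the later dictionary between modular forms and ternary quartics \cite{CFG19}, is special to genus $3$. Here we extend Hu's theorem to every genus.

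Fix an odd characteristic $m$, let $\theta=\theta_m(\tau,z)$ be its theta function, and let $\eta_m$ be the corresponding theta characteristic on a marked curve. Put
$$
b:=\grad_z\theta|_{z=0},\qquad \theta_{ijk}:=\partial_{z_i}\partial_{z_j}\partial_{z_k}\theta|_{z=0},\qquad H:=\{z\in\CC^g\ |\ b^tz=0\}.
$$
For a symmetric $g\times g$ matrix $M$ write $[M]:=-\det\begin{psmallmatrix}M&b\\ b^t&0\end{psmallmatrix}$, and define two polynomials in $z$:
$$
P(z):=\Big[\Big(\sum_k\theta_{ijk}z_k\Big)_{ij}\Big],\qquad
R(z):=\Big[\Big(\frac{\partial^2P}{\partial z_i\partial z_j}\Big)_{ij}\Big].
$$
Our main result is the following. A Teichm\"uller modular form is a holomorphic function on Teichm\"uller space which transforms like a Siegel modular form (Definition \ref{def:mod}).

\begin{thm}\label{thm:main}
Let $g\ge3$. At the period matrix of a curve with $b\ne0$, the polynomial $P$ is not identically zero on $H$, and
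\begin{equation}\label{eq:Omega}
\Omega_m:=\frac{(-1)^g}{g-2}\cdot\frac{R(z)}{P(z)^{g-3}}\qquad(z\in H,\ P(z)\ne0)
\end{equation}
does not depend on $z$. Put $\Omega_m:=0$ where $b=0$. Then:
\begin{enumerate}
\item $\Omega_m$ is a holomorphic Teichm\"uller modular form of weight $g+8$.
\item $\Omega_m$ vanishes at a marked curve if and only if $\eta_m$ is degenerate, and its divisor is reduced.
\item A non-zero Teichm\"uller modular form that vanishes wherever $\eta_m$ is degenerate has weight at least $g+8$. If its weight is $g+8$, it is a constant multiple of $\Omega_m$.
\end{enumerate}
\end{thm}

For $g=3$ there is no denominator, and (3) shows that Hu's form is a constant multiple of $\Omega_m$. It is natural to ask whether the denominator can be removed in general. We call a Siegel modular form {\em $m$-polynomial} if it is a polynomial, with constant coefficients, in the $z$-derivatives of $\theta_m$ at $z=0$. Derivatives of all orders are allowed.

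\begin{thm}\label{thm:siegel}
\begin{enumerate}
\item If $g\le11$, then $\Omega_m$ is the restriction of an $m$-polynomial Siegel modular form of weight $g+8$, given explicitly by \eqref{eq:explicit}.
\item If $g\ge12$, no $m$-polynomial Siegel modular form of weight $g+8$ restricts to $\Omega_m$.
\item For every odd prime $p\ge g$, the power $\Omega_m^{(p-1)/2}$ is the restriction of an $m$-polynomial Siegel modular form. In particular, in every genus the curves on which $\eta_m$ is degenerate are cut out by a scalar Siegel modular form of weight less than $g(g+8)$.
\end{enumerate}
\end{thm}

We do not know whether, for $g\ge12$, the form $\Omega_m$ itself is the restriction of a Siegel modular form of some other kind.

The last section treats deeper degenerations, which have higher codimension once $g\ge4$. We show in Theorem \ref{thm:strata} that $P$ defines a vector-valued Siegel modular form which, when $h^0(\eta_m)=1$, factors into linear forms with exactly the multiplicities of $D$. This gives equations for odd subcanonical points in every genus.

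Our starting point is the work of McCrory, Shifrin and Varley \cite{MSV95}. They proved that for a general curve the cubic term of $\theta$ restricts to a Fermat cubic on $H$, and that invariants of this cubic give Siegel modular forms. They applied this to the Schottky problem, using the invariants that vanish on the Fermat cubic. We determine the cubic when $D$ is not reduced, and extract from it an equation of minimal weight. The polynomial $P$ is, up to sign, the leading term of the bordered Hessian studied by de Jong \cite{dJ10}. The invariant behind Theorem \ref{thm:siegel}(1) is due to B\"urgisser and Ikenmeyer \cite{BI17}. They showed that the Fermat cubic in $n$ variables has a non-vanishing invariant of degree $2n$ exactly when $n\le10$. Part (2) extends their obstruction to derivatives of all orders, and part (3) rests on a theorem of Glynn \cite{Gl10}.

\section{Preliminaries}

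We write $n:=g-1$ throughout.

\subsection{Odd Theta Characteristics}

For $\tau$ in the Siegel upper half-space $\HH_g$ and $m=(\ep,\delta)\in\{0,1\}^{2g}$ with $\ep^t\delta$ odd, the function
$$
\theta(\tau,z)=\sum_{k\in\ZZ^g}\exp\pi i\Big((k+\tfrac\ep2)^t\tau(k+\tfrac\ep2)+2(k+\tfrac\ep2)^t(z+\tfrac\delta2)\Big)
$$
is odd in $z$. By the heat equation, $\partial_{z_i}\partial_{z_j}\theta$ is a non-zero constant times $\partial\theta/\partial\tau_{ij}$. Let $\theta'''$ be the symmetric trilinear form with coefficients $\theta_{ijk}$, and let $c(z):=\frac16\theta'''(z,z,z)$. Then
$$
\theta(\tau,z)=b^tz+c(z)+O(|z|^5).
$$

A point of the Teichm\"uller space $\TT_g$ determines a curve $C$, a column $\vec\omega$ of normalized holomorphic differentials, and a period matrix $\tau$. We use the following consequences of Riemann's theorem (see \cite[Ch.~I]{Fay73}). We have $b\ne0$ if and only if $h^0(\eta_m)=1$. In that case let $D$ be the unique divisor in $|\eta_m|$. Then the differential $\omega:=b^t\vec\omega$ has divisor $2D$, and
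\begin{equation}\label{eq:riemann}
\theta\Big(\tau,\int_D^{D'}\vec\omega\Big)=0\quad\text{for all effective $D'$ of degree $n$}.
\end{equation}

\begin{lem}\label{lem:dim}
At a general point of $\TT_g$ the characteristic $\eta_m$ is not degenerate. Outside a subset of codimension at least two, $h^0(\eta_m)=1$ and $D$ has at least $g-2$ distinct points.
\end{lem}
\begin{proof}
The pairs $(C,D)$ such that $2D$ is canonical and $D$ has $l$ distinct points form finitely many projectivized strata of abelian differentials. Each has dimension $2g-2+l$ (see \cite{KZ03}). This is at most $3g-3$ in all cases, at most $3g-4$ for $l\le g-2$, and at most $3g-5$ for $l\le g-3$. If $h^0(\eta_m)>1$ then $\dim|\eta_m|\ge2$, so the curves for which this happens depend on at most $3g-5$ parameters.
\end{proof}

\subsection{Modular Forms}

For $\gamma=\begin{psmallmatrix}\gamma_1&\gamma_2\\ \gamma_3&\gamma_4\end{psmallmatrix}\in\Sp(2g,\ZZ)$ put $J:=\gamma_3\tau+\gamma_4$.

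\begin{definition}\label{def:mod}
A {\em Siegel modular form of weight $k$} is a holomorphic function on $\HH_g$ satisfying $F(\gamma\tau)=\det(J)^kF(\tau)$ for all $\gamma$ in some subgroup of finite index. A {\em Teichm\"uller modular form of weight $k$} is a holomorphic function on $\TT_g$ satisfying the same law for all mapping classes that act on homology through such a subgroup.
\end{definition}

A Siegel modular form restricts, through the period map, to a Teichm\"uller modular form. We recall a standard fact.

\begin{lem}\label{lem:weight}
A non-zero Teichm\"uller modular form has weight $k\ge0$, and it is constant if $k=0$.
\end{lem}
\begin{proof}
The form is a section of $\lambda^k$ on a smooth connected finite cover $X$ of $\mathcal M_g$. Since $g\ge3$, the Satake compactification of $X$ has boundary of codimension at least two, and $\lambda$ is ample on it. Hence any two points of $X$ lie on a complete connected curve in $X$, and $\lambda$ has positive degree on every component of that curve.
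\end{proof}

Let $\Gamma_m\subset\Sp(2g,\ZZ)$ be the stabilizer of $m$. For $\gamma\in\Gamma_m$ the theta transformation formula \cite{Igu72} reads
\begin{equation}\label{eq:transf}
\theta(\gamma\tau,z)=\kappa\cdot(e^{Q}\theta)(\tau,Az),\qquad A=J^t,\quad Q(z)=\pi i\,z^tJ^{-1}\gamma_3z.
\end{equation}
Here $\kappa^2=\chi(\gamma)\det A$, where $\chi$ is a character of $\Gamma_m$ of order dividing $4$.

\subsection{Bordered Determinants}

Assume $b\ne0$, and let $E$ be a $g\times n$ matrix whose columns form a basis of $H$. Define $\rho=\rho(E)\ne0$ by
$$
b^tw=\rho\cdot\det(E,w)\quad\text{for all }w\in\CC^g.
$$
Replacing $(M,b)$ by $(A^tMA,A^tb)$ multiplies $[M]$ by $\det(A)^2$. Taking $A=(E,w)$ with $w\notin H$ gives
\begin{equation}\label{eq:border}
[M]=\rho^2\det(E^tME).
\end{equation}
So, in the basis $E$, the form $P|_H$ is $\rho^2$ times the Hessian determinant of $c|_H$, and $R|_H$ is $\rho^2$ times the Hessian determinant of $P|_H$. In particular both depend only on $b$ and $c|_H$.

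Multiplying $\theta$ by $e^Q$, with $Q$ a quadratic form, fixes $b$ and adds $Q(z)\,b^tz$ to $c$. It therefore fixes $c|_H$. It follows that when $\theta$ is replaced by $\kappa\cdot(e^Q\theta)(Az)$, we have for $z\in A^{-1}H$:
\begin{equation}\label{eq:cov}
\begin{gathered}
b\mapsto\kappa A^tb,\qquad P(z)\mapsto\kappa^{g+1}\det(A)^2P(Az),\\
R(z)\mapsto\kappa^{g^2+1}\det(A)^{2g}R(Az).
\end{gathered}
\end{equation}

\section{The Locus of Degenerate Theta Characteristics}

We first compute $c|_H$ for a curve with $h^0(\eta_m)=1$, making no assumption on the multiplicities of $D$. Below, $\Res$ denotes the sum of the residues at the points of $D$. For a collection of principal parts $v\in H^0(\OO_C(D)/\OO_C)$ put
$$
\iota(v):=\Res(v\,\vec\omega)\in\CC^g.
$$

\begin{prop}\label{prop:cubic}
The map $\iota$ is an isomorphism onto $H$, and
$$
\theta'''(\iota v_1,\iota v_2,\iota v_3)=-2\Res(v_1v_2v_3\,\omega).
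$$
\end{prop}
\begin{proof}
The right side is well defined, and $\iota(v)\in H$, because $\omega$ vanishes on $2D$. If $\iota(v)=0$, then by Serre duality $v$ is the principal part of a function in $H^0(\OO_C(D))=\CC$, so $v=0$. Both spaces have dimension $n$, so $\iota$ is an isomorphism.

Represent $v$ by meromorphic functions on small disjoint closed discs around the points of $D$. For small $s\in\CC$, let $D_s$ be the sum of $D$ and the divisor of $1+sv$ in these discs. It is effective of degree $n$. By the argument principle and integration by parts along the boundaries of the discs,
\begin{align*}
\int_D^{D_s}\vec\omega&=-\frac1{2\pi i}\oint\log(1+sv)\,\vec\omega\\
&=-s\,\iota(v)+\frac{s^2}{2}\Res(v^2\vec\omega)-\frac{s^3}{3}\Res(v^3\vec\omega)+O(s^4).
\end{align*}
Substitute this into \eqref{eq:riemann}. Since $\theta$ has no quadratic term, the coefficient of $s^3$ is $-\frac13\Res(v^3\omega)-c(\iota v)$. This must vanish, and polarizing gives the formula.
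\end{proof}

We need this description in families. Consider a holomorphic family of marked curves with $b\ne0$, and suppose that $D=\sum_{i=1}^l\mu_ip_i$ on the central fibre, with the $p_i$ distinct. Choose a fibre coordinate $t_i$ vanishing at $p_i$. On every fibre $\omega$ has only zeros of even order. So, by Weierstrass preparation, near $p_i$ we can write
$$
\omega=u_if_i^2\,dt_i.
$$
Here $u_i$ is a unit, and $f_i$ is a monic polynomial in $t_i$ of degree $\mu_i$ whose coefficients are holomorphic on the base.

On each nearby fibre, $\OO_D=\prod_i\CC[t_i]/(f_i)$. We identify $a=(a_i)\in\OO_D$ with the principal part $(a_i/f_i)$. Proposition \ref{prop:cubic} becomes
\begin{equation}\label{eq:frob}
\theta'''(\iota a,\iota a',\iota a'')=\varphi(aa'a''),\qquad
\varphi(a):=-2\sum_i\Res\frac{a_iu_i\,dt_i}{f_i}.
\end{equation}
The bilinear form $\varphi(aa')$ on $\OO_D$ is non-degenerate, because the $u_i$ are units.

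Let $e_1,\dots,e_n$ be the basis of $\OO_D$ formed by the monomials $t_i^j$ with $0\le j<\mu_i$. Put
$$
G:=\big(\varphi(e_\alpha e_\beta)\big),\qquad \rho:=\rho(\iota e_1,\dots,\iota e_n).
$$
Then $\det G$ and $\rho$ are holomorphic and nowhere zero near the central point of the base. Let $\Nm(a)$ be the determinant of multiplication by $a$ on $\OO_D$.

\begin{lem}\label{lem:norm}
In the basis $e_1,\dots,e_n$ we have
$$
\det\Hess(\Nm)=(-1)^{n-1}(n-1)\prod_i\disc(f_i)\cdot\Nm^{n-2}.
$$
\end{lem}
\begin{proof}
Both sides are polynomial in the coefficients of the $f_i$, so we may assume that each $f_i$ has simple roots. The values $x_1,\dots,x_n$ of $a$ at the roots are then linear coordinates on $\OO_D$. The change of coordinates is block Vandermonde, and the square of its determinant is $\prod_i\disc(f_i)$. In the new coordinates $\Nm=x_1\cdots x_n$. Its Hessian matrix has zero diagonal and entries $\Nm/(x_\alpha x_\beta)$ elsewhere, so its determinant is $(-1)^{n-1}(n-1)\Nm^{n-2}$.
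\end{proof}

\begin{prop}\label{prop:local}
We have $P(\iota a)=\rho^2\det G\cdot\Nm(a)$. The quotient \eqref{eq:Omega} is independent of $z$, and
\begin{equation}\label{eq:local}
\Omega_m=\rho^6(\det G)^2\prod_i\disc(f_i).
\end{equation}
If $D$ is reduced, then $H$ has a basis $E$ with $\theta'''(Ex,Ex,Ex)=\sum_\alpha x_\alpha^3$ and $\Omega_m=\rho(E)^6$.
\end{prop}
\begin{proof}
By \eqref{eq:border} and \eqref{eq:frob}, $P(\iota a)=\rho^2\det\big(\varphi(ae_\alpha e_\beta)\big)$. This matrix is the product of $G$ with the matrix of multiplication by $a$, which proves the first claim. By \eqref{eq:border} and Lemma \ref{lem:norm},
\begin{align*}
R(\iota a)&=\rho^2(\rho^2\det G)^n\det\Hess(\Nm)(a)\\
&=(-1)^{n-1}(n-1)\,\rho^6(\det G)^2\prod_i\disc(f_i)\cdot P(\iota a)^{n-2}.
\end{align*}
This is \eqref{eq:local}.

If $D$ is reduced, take the curve as the central fibre. The $e_\alpha$ are then orthogonal idempotents. So \eqref{eq:frob} is the diagonal form with coefficients $\varphi(e_\alpha)$, and $\Omega_m=\rho^6\prod_\alpha\varphi(e_\alpha)^2$. Dividing each $\iota e_\alpha$ by a cube root of $\varphi(e_\alpha)$ gives the required basis.
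\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By Proposition \ref{prop:local}, $\Omega_m$ is well defined and holomorphic where $b\ne0$. There it vanishes exactly when $D$ is not reduced. We claim that
\begin{equation}\label{eq:bound}
|\Omega_m|\le K\,\|b\|^6\,\|\theta'''\|^{2n}
\end{equation}
for a constant $K$ depending only on $g$. We may assume that $D$ is reduced. The discriminant $\Disc$ of a cubic form in $n$ variables is homogeneous of degree $n2^{n-1}$. A linear substitution multiplies it by the power $3\cdot2^{n-1}$ of the determinant. Hence
$$
\rho(E)^{3\cdot2^{n-1}}\Disc(c\circ E)
$$
does not depend on the basis $E$ of $H$. In the basis of Proposition \ref{prop:local} it is a fixed non-zero multiple of $\Omega_m^{2^{n-2}}$, because the Fermat cubic is smooth. In an orthonormal basis we have $|\rho(E)|=\|b\|$. Comparing the two gives \eqref{eq:bound}.

Thus $\Omega_m$ is continuous on $\TT_g$, and it is holomorphic by Riemann's extension theorem. By \eqref{eq:cov}, replacing $\theta$ by $\kappa\cdot(e^Q\theta)(Az)$ has the effect
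\begin{equation}\label{eq:homog}
\Omega_m\mapsto\kappa^{2g+4}\det(A)^6\,\Omega_m.
\end{equation}
By \eqref{eq:transf}, the automorphy factor of $\Omega_m$ on $\Gamma_m$ is therefore $\chi^{g+2}\det(J)^{g+8}$.

(2) If $b=0$ then $|\eta_m|$ contains a pencil. Its moving part defines a ramified map to $\mathbb P^1$, so $\eta_m$ is degenerate. Together with the above, this identifies the zero set of $\Omega_m$. By Lemma \ref{lem:dim} the zero set is a hypersurface, and each of its components contains a point with $h^0(\eta_m)=1$ and $D=2p_1+p_2+\dots+p_{g-2}$, where the $p_i$ are distinct. It suffices to show that $d\Omega_m\ne0$ at such a point.

We break up the zero $p_1$, as in \cite{KZ03}. Choose a coordinate $t$ at $p_1$ with $\omega=t^4dt$. On a fixed annulus around $p_1$ and for small $s$, the equation
$$
\tfrac15w^5-\tfrac23sw^3+s^2w=\tfrac15t^5
$$
has a holomorphic solution $w=t+O(s)$, which is a coordinate there. Remove the inner disc from $C$ and glue in the $w$-disc. This gives a holomorphic family of marked curves $C_s$. The differential $\omega$ extends over the new disc as $(w^2-s)^2dw$. Its divisor is $2D_s$, where $D_s$ varies continuously, so $D_s\in|\eta_m|$. In this family $f_1=w^2-s$ and the other $f_i$ are linear. By \eqref{eq:local}, $\Omega_m$ is a unit times $4s$.

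(3) Let $F$ be such a form, of weight $k$. By (2) the quotient $F/\Omega_m$ is holomorphic, and it has weight $k-g-8$. Now apply Lemma \ref{lem:weight}.
\end{proof}

The weight recovers the coefficient of $\lambda$ in the formula of Farkas and Verra. We also obtain a new expression for Hu's form.

\begin{cor}
For $g=3$, the modular form $\Omega_{77}$ of \cite{Hu17} is a constant multiple of $R$, taken for the same characteristic. In coordinates with $\det=1$ in which $b=(0,0,\beta)^t$, we have
$$
-R=\beta^6\big((\theta_{111}\theta_{222}-\theta_{112}\theta_{122})^2-4(\theta_{111}\theta_{122}-\theta_{112}^2)(\theta_{112}\theta_{222}-\theta_{122}^2)\big).
$$
\end{cor}
\begin{proof}
Here $\Omega_m=-R$. Hu's form has weight $11$ and vanishes on the hyperflex locus. On a hyperelliptic curve of genus $3$, an odd theta characteristic is the sum of two distinct Weierstrass points, so it is not degenerate. Hence Theorem \ref{thm:main}(3) applies, and the resulting identity holds on $\HH_3$ because the period map has dense image. The displayed formula is \eqref{eq:border} applied twice.
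\end{proof}

\section{Extension to the Siegel Upper Half-Space}

\subsection{Polynomials in Theta Derivatives}

Fix $r\ge1$. Consider the exterior algebra with generators $\xi_a^i$, where $1\le i\le r$ and $1\le a\le g$, and let $\xi^{\rm top}$ be the product of all the generators in a fixed order. For a subset $S=\{i_1<\dots<i_s\}\subset\{1,\dots,r\}$ of odd size, put
$$
Y_S:=\sum_{a_1,\dots,a_s}\partial_{z_{a_1}}\cdots\partial_{z_{a_s}}\theta(\tau,0)\ \xi_{a_1}^{i_1}\cdots\xi_{a_s}^{i_s}.
$$
These elements have odd degree, so $Y_S^2=0$. If the sets $S_1,\dots,S_N$ cover each index exactly $g$ times, define $\langle S_1,\dots,S_N\rangle$ by
$$
Y_{S_1}\cdots Y_{S_N}=\langle S_1,\dots,S_N\rangle\,\xi^{\rm top}.
$$
It is a polynomial of degree $N$ in the derivatives of $\theta$. Replacing $\theta(z)$ by $\theta(Az)$ amounts to the same linear substitution in each of the $r$ groups of generators. It therefore multiplies this polynomial by $\det(A)^r$.

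Now let $r=6h$, and let $\EE$ be an ordered set of three-element subsets covering each index exactly $n$ times. Put
$$
F_\EE:=\langle\{1\},\dots,\{r\},\EE\rangle.
$$
For $T=\{i<j<k\}$ write $\xi_a^T:=\xi_a^i\xi_a^j\xi_a^k$. Let $\nu(\EE)\in\ZZ$ be the coefficient of the product of all $\xi_a^i$ with $a\le n$ in
$$
\prod_{T\in\EE}(\xi_1^T+\dots+\xi_n^T).
$$

\begin{lem}\label{lem:FE}
$F_\EE$ is a Siegel modular form of weight $h(g+8)$. Its restriction to $\TT_g$ is $\pm\nu(\EE)\,\Omega_m^h$.
\end{lem}
\begin{proof}
The degree of $F_\EE$ is $6h+2hn=h(2g+4)$. Multiplying $\theta$ by $e^Q$ fixes each $Y_{\{i\}}$, and changes each $Y_T$ by an element of the ideal generated by the $Y_{\{i\}}$. The product defining $F_\EE$ contains all the $Y_{\{i\}}$, so it is unchanged. By \eqref{eq:transf}, $F_\EE$ is modular of weight $h(g+2)+6h$.

It suffices to compute the restriction at curves with $b\ne0$ and $D$ reduced. Take the basis $E$ of Proposition \ref{prop:local}, and change coordinates by a matrix $A=(E,w)$ of determinant $1$. Then $Y_{\{i\}}=\rho(E)\xi_g^i$, and $Y_T\equiv\xi_1^T+\dots+\xi_n^T$ modulo the $\xi_g^i$. Hence
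$$
F_\EE=\pm\nu(\EE)\rho(E)^{6h}=\pm\nu(\EE)\Omega_m^h,
$$
with a sign that does not depend on the curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:siegel}(1)]
Take $h=1$. The set $\{1,\dots,6\}$ splits into two triples in ten ways. Since $n\le10$, we can choose $n$ different splittings $T_s\sqcup T_s'$. Let $\EE$ consist of these $2n$ triples.

In a non-zero term contributing to $\nu(\EE)$, the triples that receive a given index $a$ partition $\{1,\dots,6\}$, so they form one of the chosen splittings. The terms thus correspond to the $n!$ bijections between indices and splittings. They all have the same sign, since the elements $\xi_a^{T_s}\xi_a^{T_s'}$ are even. So $\nu(\EE)=\pm n!$, and on $\TT_g$
\begin{equation}\label{eq:explicit}
\Omega_m=\pm\frac1{(g-1)!}\big\langle\{1\},\dots,\{6\},T_1,T_1',\dots,T_{g-1},T_{g-1}'\big\rangle.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:siegel}(3)]
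Put $k=p-1=2h$, so that $r=3k$ and $k\ge n$. We look for $\EE$ with $\nu(\EE)\ne0$ among the subsets of the triples
$$
T_{ij}=\{i,\ k+2j-1,\ k+2j\},\qquad 1\le i,j\le k.
$$
Adjoin further anticommuting generators $y_{ij}$, and put
$$
\Pi:=\sum_{\sigma\in S_k}y_{1\sigma(1)}\cdots y_{k\sigma(k)}.
$$
The elements $y_{ij}\xi_a^{T_{ij}}$ are even and have square zero, so
$$
\prod_{a=1}^n\prod_{i,j}\big(1+y_{ij}\xi_a^{T_{ij}}\big)=\prod_{i,j}\Big(1+y_{ij}\sum_{a=1}^n\xi_a^{T_{ij}}\Big).
$$
Compare the coefficients of the product of all the $\xi_a^i$. The partitions of $\{1,\dots,3k\}$ into our triples are the sets $\{T_{i\sigma(i)}\}_i$. The products $\xi_a^{k+2j-1}\xi_a^{k+2j}$ are even, so these partitions all occur with the same sign. Thus each $a$ contributes $\pm\Pi$ on the left, and
$$
\pm\Pi^n=\sum_\EE\pm\nu(\EE)\prod_{T_{ij}\in\EE}y_{ij}.
$$
It is therefore enough to prove that $\Pi^k\ne0$.

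The non-zero terms of $\Pi^k$ correspond to tuples $(\sigma_1,\dots,\sigma_k)$ such that $s\mapsto\sigma_s(i)$ is a permutation $\pi_i$ for each $i$. Reordering the factors gives
$$
\Pi^k=\pm L\prod_{i,j}y_{ij},\qquad L=\sum\prod_i\sgn(\pi_i).
$$
The integer $L$ is the coefficient of $\prod_{s,j}x_{sj}$ in $\det(x)^k$, where $x$ is a generic $k\times k$ matrix. Glynn \cite{Gl10} proved that $L\not\equiv0\pmod p$, and we recall the reason. The group $\GL_k(\overline{\FF}_p)$ acts on the one-dimensional top-degree part of $\overline{\FF}_p[w_1,\dots,w_k]/(w_1^p,\dots,w_k^p)$. It acts by $\det^{p-1}$, as one checks on diagonal matrices. So, modulo $p$, $\det(x)^{p-1}$ is the coefficient of $\prod_jw_j^{p-1}$ in $\prod_s(\sum_jx_{sj}w_j)^{p-1}$. Hence $L\equiv((p-1)!)^k\equiv1$.

Lemma \ref{lem:FE} now gives the first assertion. For the second, choose $g\le p<2g$ by Bertrand's postulate.
\end{proof}

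\subsection{The Obstruction in Genus at Least Twelve}

Let $W_{N,d}$ be the space of homogeneous polynomials of degree $d$ in the entries of a $g\times N$ matrix $(x_{ia})$ that are symmetric in the columns and odd in each column. For $\Phi\in W_{N,d}$ and an odd holomorphic germ $f$ at $0\in\CC^g$, put
$$
\Phi\{f\}:=\Phi(\partial)\,f(z^{(1)})\cdots f(z^{(N)})\big|_{z^{(1)}=\dots=z^{(N)}=0},
$$
where $x_{ia}$ acts as $\partial/\partial z_i^{(a)}$. Every polynomial in the derivatives of $f$ at $0$ has this form, for some $\Phi\in\bigoplus W_{N,d}$. Define operators
$$
q_{ij}:=\sum_ax_{ia}x_{ja},\qquad\Delta_{ij}:=\sum_a\frac{\partial^2}{\partial x_{ia}\partial x_{ja}}.
$$
They are adjoint for the Hermitian product $(\Phi,\Phi')=\overline{\Phi'}(\partial)\Phi(0)$, in which we take different $N$ to be orthogonal. By the heat equation and Leibniz's rule,
\begin{equation}\label{eq:ops}
(q_{ij}\Phi)\{\theta\}={\rm const}\cdot\frac{\partial}{\partial\tau_{ij}}\Phi\{\theta\},\qquad
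(\Delta_{ij}\Phi)\{f\}=\frac{d}{ds}\Big|_{s=0}\Phi\{e^{sz_iz_j}f\},
\end{equation}
with a constant independent of $\Phi$. A polynomial killed by all the $\Delta_{ij}$ is called {\em pluriharmonic}.

We use the theorem of Kashiwara and Vergne \cite{KV78} on the representations of $\GL_g$ in the pluriharmonic polynomials on $g\times N$ matrices: the first two columns of the Young diagram of any such representation have total length at most $N$. We need only the following case.

\begin{prop}[\cite{KV78}]\label{prop:KV}
If a non-zero pluriharmonic polynomial on $g\times N$ matrices satisfies $\Phi(Ax)=\det(A)^r\Phi(x)$ with $r\ge2$, then $N\ge2g$.
\end{prop}

\begin{lem}\label{lem:harm}
An $m$-polynomial Siegel modular form $F$ of weight $k$ can be written as
$$
F=\sum_{r=0}^k\Phi^{(r)}\{\theta\},
$$
where $\Phi^{(r)}\in W_{2(k-r),rg}$ is pluriharmonic and $\Phi^{(r)}(Ax)=\det(A)^r\Phi^{(r)}(x)$.
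\end{lem}
\begin{proof}
Let $\Gamma\subset\ker\chi$ be a subgroup of finite index for which $F$ is modular. Take any representation $F=\sum_N\Phi_N\{\theta\}$, and fix $\tau$. By \eqref{eq:transf},
$$
\sum_N\kappa^N\,\Phi_N\{(e^Q\theta)\circ A\}=\det(A)^kF(\tau),\qquad\kappa^2=\det A,
$$
for all pairs $(A,Q)$ that come from elements of $\Gamma$.

These pairs are Zariski dense among all pairs of an invertible matrix and a quadratic form. Indeed, $\Gamma$ is Zariski dense in $\Sp(2g,\CC)$. Moreover, for any invertible $J$ and symmetric $S$, the matrices $\gamma_3=JS$ and $\gamma_4=J(1-S\tau)$ form the bottom half of a complex symplectic matrix, with $\gamma_3\tau+\gamma_4=J$ and $J^{-1}\gamma_3=S$.

Separating even and odd $N$, the identity takes the form $U_0+\kappa U_1=0$, where $U_0$ and $U_1$ are polynomials in $(A,Q)$. So $U_0^2=\det(A)U_1^2$ identically. Since $\det A$ is not a square, $U_0=U_1=0$. Thus
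\begin{equation}\label{eq:all}
\sum_{N\text{ even}}\det(A)^{N/2}\,\Phi_N\{(e^Q\theta)\circ A\}=\det(A)^kF(\tau)\quad\text{for all }A,Q,\tau.
\end{equation}

Take $Q=0$ and $A=s\cdot1$, and compare the coefficients of $s^{gk}$. This shows that $F=\Phi\{\theta\}$ for some $\Phi$ in the finite-dimensional space
$$
W:=\bigoplus_{r=0}^kW_{2(k-r),rg}.
$$
Choose such a $\Phi$ orthogonal to the subspace $W_0$ of all $\Phi'\in W$ with $\Phi'\{\theta\}\equiv0$ on $\HH_g$. The identity \eqref{eq:all} was proved for every representation of $F$, so it holds for this one. With $A=1$ it says that $\Phi\{e^Q\theta\}$ is independent of $Q$. By \eqref{eq:ops} we get $(\Delta_{ij}\Phi)\{\theta\}\equiv0$, and then $q_{ij}\Delta_{ij}\Phi\in W_0$. Hence
$$
\|\Delta_{ij}\Phi\|^2=(\Phi,q_{ij}\Delta_{ij}\Phi)=0,
$$
so $\Phi$ is pluriharmonic.

Finally, \eqref{eq:all} gives $\Phi\{\theta\circ A\}=F$ for $A\in\SU(g)$. So the average of $\Phi$ over $\SU(g)$ still represents $F$. It is pluriharmonic and invariant under ${\rm SL}_g$, and its components are the required $\Phi^{(r)}$.
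\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:siegel}(2)]
Suppose that such a form $F$ exists, and apply Lemma \ref{lem:harm} with $k=g+8$. The component $\Phi^{(r)}$ has $N=2(g+8-r)$ columns. By Proposition \ref{prop:KV} it is zero for $r>8$.

By the first fundamental theorem of invariant theory, $\Phi^{(r)}$ is a linear combination of products of $r$ minors of size $g$. For such a product, let $S_a$ be the set of those minors that involve column $a$. Applied to $\theta$, the product gives zero unless all the $|S_a|$ are odd, and in that case it gives $\pm\langle S_1,\dots,S_N\rangle$. Since $Y_S^2=0$, this vanishes unless the $S_a$ are distinct. If they are distinct, at most $r$ of them are singletons, and so
$$
rg=\sum_a|S_a|\ge3N-2r=6(g+8)-8r.
$$
This means that $r\ge6$. For $r=6$ equality holds, so there are $N-6=2g-2$ distinct triples in $\{1,\dots,6\}$. There are only $20$ triples, so this is impossible for $g\ge12$. We conclude that
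$$
F=\Phi^{(7)}\{\theta\}+\Phi^{(8)}\{\theta\},
$$
where the two terms are homogeneous in $\theta$ of degrees $2g+2$ and $2g$.

As $m$ is odd, $\ep_j=1$ for some $j$. Adding $1$ to $\tau_{jj}$ multiplies $\theta$ by $\zeta=e^{\pi i/4}$, and this substitution is induced by a Dehn twist. It multiplies the two terms above by $\zeta^{2g+2}$ and $\zeta^{2g}$. By \eqref{eq:homog} it multiplies $\Omega_m$ by $\zeta^{2g+4}$. The three eigenvalues are distinct and $\Omega_m\ne0$, so $F$ cannot restrict to $\Omega_m$.
\end{proof}

\section{Strata of Higher Codimension}

The polynomial $P$ contains more information than $\Omega_m$. For a skew-symmetric $g\times g$ matrix $B$ the vector $Bb$ lies in $H$, and we define
$$
\Psi_m(\tau;B):=P(Bb).
$$
This is a holomorphic function on all of $\HH_g$, with values in the forms of degree $g-1$ in the entries of $B$.

\begin{thm}\label{thm:strata}
For every $g\ge3$, $\Psi_m$ is a vector-valued Siegel modular form:
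$$
\Psi_m(\gamma\tau;B)=\chi(\gamma)^g\det(J)^{g+2}\,\Psi_m(\tau;J^tBJ)\qquad(\gamma\in\Gamma_m).
$$
At the period matrix of a curve it is zero if and only if $h^0(\eta_m)\ge3$. Suppose that $h^0(\eta_m)=1$, and that $D=\sum_{i=1}^l\mu_ip_i$ with the $p_i$ distinct. Then
$$
\Psi_m=L_1^{\mu_1}\cdots L_l^{\mu_l}
$$
for linearly independent linear forms $L_i$ in $B$, and the Hessian matrix of $\Psi_m$ with respect to $B$ has rank $l$ at a general $B$.
\end{thm}
\begin{proof}
Where $b=0$ the form is zero. Elsewhere, since $P$ has degree $g-1$, \eqref{eq:transf} and \eqref{eq:cov} give
$$
\Psi_m(\gamma\tau;B)=\kappa^{2g}\det(A)^2P(ABA^tb),
$$
which is the stated law.

If $b\ne0$, the linear map $B\mapsto Bb$ is onto $H$. Apply Proposition \ref{prop:local} on the central fibre, where $f_i=t_i^{\mu_i}$. It shows that $P(\iota a)$ is a non-zero multiple of $\Nm(a)=\prod_ia_i(0)^{\mu_i}$. This gives the factorization.

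In the variables $L_i$, the Hessian matrix is $\Psi_m\cdot\big((\mu_i\mu_j-\delta_{ij}\mu_i)/(L_iL_j)\big)$. It is non-singular at a general point, because
$$
\det(\mu_i\mu_j-\delta_{ij}\mu_i)=(-1)^{l-1}(g-2)\prod_i\mu_i\ne0.\qedhere
$$
\end{proof}

So when $h^0(\eta_m)=1$, the factorization type of $\Psi_m$ determines the stratum $\mathcal H(2\mu_1,\dots,2\mu_l)$ that contains $(C,\omega)$. By the transformation law, the minors of a given size of the Hessian matrix of $\Psi_m$, viewed as polynomials in $B$, together form a vector-valued Siegel modular form. The theorem immediately gives the following.

\begin{cor}
Let $1\le l\le g-2$. The minors of size $l+1$ of the Hessian matrix of $\Psi_m$ vanish at the period matrix of a curve if and only if either $h^0(\eta_m)\ge3$, or $h^0(\eta_m)=1$ and $D$ has at most $l$ distinct points. In particular:
\begin{enumerate}
\item The minors of size $g-1$ vanish exactly when $\eta_m$ is degenerate.
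\item Among curves with $h^0(\eta_m)=1$, the minors of size $2$ vanish exactly when $\eta_m=\OO_C((g-1)p)$ for some point $p$, that is, when $(C,\omega)$ lies in the minimal stratum $\mathcal H(2g-2)$.
\end{enumerate}
\end{cor}

For $g=3$ both statements describe the hyperflex locus.

\end{document}
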